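\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\vu}{\vec{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
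\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\rank}{rank}

\title[Elementary divisors of the Kac matrix of the DIM algebra]
{Elementary divisors of the Kac matrix and irreducible characters
for the level $N$ representation of the Ding-Iohara-Miki algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ding-Iohara-Miki algebra, Jantzen filtration, Kazhdan-Lusztig polynomial}

\begin{document}

\begin{abstract}
We determine the rank and the elementary divisors of the Kac matrix of the
level $N$ representation of the Ding-Iohara-Miki algebra, for all nonzero
values of $q$, $t$ and the spectral parameters, roots of unity included.
This gives the irreducible character for every highest weight.
If neither $q$ nor $t$ is a root of unity, the answer is written in terms of
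Kazhdan-Lusztig polynomials of the finite or affine symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

A Kac determinant tells us when a Verma module is reducible, but not how
large its irreducible quotient is. For that one needs the rank of the Gram
matrix. For the $W_N$-algebra, Arakawa expressed this rank by Kazhdan-Lusztig
polynomials \cite{Ar}. For the deformed $W$-algebras \cite{AKOS}, Bouwknegt
and Pilch computed the determinant and studied the deformed Virasoro algebra
at roots of unity \cite{BP1,BP2}.

The five-dimensional AGT correspondence involves the deformed $W$-algebra of
$\mathfrak{gl}_N$. It appears as the algebra $\mathcal A(N)$ acting in the level
$N$ representation of the Ding-Iohara-Miki (DIM) algebra \cite{FHSSY,AFHKSY},
and Negu\c{t} realized it on the localized $K$-theory of instanton moduli
spaces \cite{Ne2}. Let $G_n(q,t,\vu)$ be the Gram matrix of its PBW type vectors
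of degree $n$, which we call the Kac matrix. Ohkubo \cite{O} factorized
$\det G_n$ and constructed singular vectors along its zeros; the proof was
revisited in \cite{FOS}. At the zeros, Feigin, Feigin, Jimbo, Miwa and Mukhin
\cite{FFJMM} obtained the characters of a family of modules with special
resonances among the $u_i$. We are not aware of a formula for the rank of $G_n$
at a general zero.

In this paper we compute the rank at every point, together with the Smith normal
form along a curve through that point. The order of vanishing of the
determinant is the sum of the exponents in this normal form.

\medskip\noindent\textbf{Theorem.}
Let $q,t,u_1,\dots,u_N$ be arbitrary nonzero complex numbers.
\begin{enumerate}
\item The elementary divisors of $G_n(qe^{\epsilon},te^{-\epsilon},\vu)$ over
$\C[[\epsilon]]$ are given by formula (\ref{eq:main}). Its terms are computed
from $N$-tuples of Young diagrams by a finite recursion
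(Theorem \ref{thm:main}).
\item Suppose that neither $q$ nor $t$ is a root of unity. Then these terms are
given by Kazhdan-Lusztig polynomials (Theorem \ref{thm:KL}).
If all $u_i$ lie in $q^{\Z}t^{\Z}$, then
\[
\sum_{n\ge0}\rank G_n(q,t,\vu)\,\sz^n=
\frac{\sum_{\tau\in\fS}(-1)^{\ell(\tau)-\ell(\sigma)}\,
\mathsf K_{\sigma,\tau}(1)\,\sz^{h(\tau)-h(\sigma)}}
{\prod_{m\ge1}(1-\sz^m)^N}.
\]
For general $\vu$, the left side is a product of such series.
\end{enumerate}
Here $\fS$ is the symmetric group if $q,t$ are multiplicatively independent,
and the affine symmetric group otherwise. The element $\sigma\in\fS$ encodes
$\vu$, the function $h$ is explicit, and $\mathsf K_{\sigma,\tau}$ is an
ordinary or inverse Kazhdan-Lusztig polynomial.
\medskip

The rank of $G_n$ is the dimension in degree $n$ of the irreducible module
(Corollary \ref{cor:irr}), so (2) is a Kazhdan-Lusztig character formula for
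$\mathcal A(N)$. The elementary divisors give the dimensions of the Jantzen
layers; we do not study the module structure of these layers.
At roots of unity our answer is a recursion and not a closed formula.

The first step of the proof combines the results of Ohkubo and Negu\c{t}.
It shows that the PBW type vectors are a basis of the \emph{non-localized}
$K$-group of the punctual Quot scheme, over the integral Laurent polynomial ring
(Theorem \ref{thm:integral}). Analogous integral statements are known for the
undeformed algebra \cite{BFN1} and for Laumon spaces \cite{Sh}.
We then pass to fixed loci, following the method of \cite{CG,Na2,BFN2}.
Our recursion is modelled on Nakajima's algorithm \cite{Na2}, with an extra
factor at roots of unity. The use of hard Lefschetz for Jantzen filtrations
follows Grojnowski and Fujita-Hernandez \cite{FH}. Chen, Su and Xu \cite{CSX}
recently carried out such a program for quantum loop algebras of finite type,
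and they too compare lattices through the degree of a determinant.
Finally we identify the fixed loci with slices to Schubert varieties.
This step is inspired by Klyachko's filtrations \cite{Kl} and by \cite{BF}.

Section \ref{sec:kac} defines the Kac matrix and states the main formula, and
Section \ref{sec:proof} proves it. Section \ref{sec:KL} treats the
Kazhdan-Lusztig polynomials. The facts we use about instanton moduli spaces are
collected in Appendix \ref{app}.

\subsection*{Notation of partitions}
We write $\vl=(\lambda^{(1)},\dots,\lambda^{(N)})\vdash n$ for an $N$-tuple of
partitions of total size $n$, and $P^{(N)}(n)$ for the number of these.
For $s=(i,j)$, in row $i$ and column $j$, put
$\mathrm{arm}_\lambda(s)=\lambda_i-j$ and $\mathrm{leg}_\lambda(s)=\lambda'_j-i$,
where $\lambda'$ is the transpose. These are negative if $s\notin\lambda$.

\section{Kac matrix of the level $N$ representation}\label{sec:kac}

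Put $q_1=q$, $q_2=t^{-1}$ and $p=q_1q_2$. Let $\T=(\C^*)^{N+2}$ be the torus with
coordinates $q_1,q_2,u_1,\dots,u_N$, and let $R$ be the ring of Laurent
polynomials in them over $\Z$. Take bosons whose nonzero commutators are
$[\sa^{(i)}_n,\sa^{(i)}_{-n}]=-n(1-q_1^n)(1-q_2^n)$ for $n>0$, $1\le i\le N$.
They act on the Fock module with vacuum $|\vu\rangle$ and dual vacuum
$\langle\vu|$.

\begin{definition}
The algebra $\mathcal A(N)$ is generated by the modes of
\begin{gather*}
X^{(k)}(z)=\sum_nX^{(k)}_nz^{-n}
=\sum_{j_1<\dots<j_k}:\Lambda_{j_1}(z)\cdots\Lambda_{j_k}(p^{k-1}z):
\qquad(1\le k\le N),\\
\Lambda_i(z)=u_i\exp\Big(\sum_{n>0}\frac{z^n}{n}
\Big(\sa^{(i)}_{-n}+(1-p^{-n})\sum_{j<i}\sa^{(j)}_{-n}\Big)\Big)
\exp\Big(\sum_{n>0}\frac{z^{-n}}{n}\sa^{(i)}_n\Big).
\end{gather*}
Put
$|X_{\vl}\rangle=X^{(1)}_{-\lambda^{(1)}_1}X^{(1)}_{-\lambda^{(1)}_2}\cdots
X^{(N)}_{-\lambda^{(N)}_1}X^{(N)}_{-\lambda^{(N)}_2}\cdots|\vu\rangle$.
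Define $\langle X_{\vl}|$ by the positive modes in the reverse order.
The Kac matrix is
$G_n=(\langle X_{\vl}|X_{\vec\mu}\rangle)_{\vl,\vec\mu\vdash n}$.
By Wick's theorem its entries lie in $R$.
\end{definition}

These are the currents of \cite{O} under the substitution
$\sa^{(i)}_{\pm n}=\mp(1-t^{\pm n})p^{\pm(i-1)n/2}a^{(i)}_{\pm n}$.
In the present form they make sense at roots of unity.

\begin{fact}[\cite{O}]\label{fact:O}
Up to a sign and a monomial,
\[
\det G_n=\prod_{\substack{r,s\ge1\\rs\le n}}\Big((1-q_1^r)^N(1-q_2^r)^N
\prod_{i\ne j}(1-q_1^rq_2^su_i/u_j)\Big)^{P^{(N)}(n-rs)}.
\]
\end{fact}

Fix a point $\theta=(q_1,q_2,\vu)\in\T$. The matrix
$G_n(qe^\epsilon,te^{-\epsilon},\vu)$ has nonzero determinant, so its elementary
divisors over $\C[[\epsilon]]$ are powers $\epsilon^{j_1},\epsilon^{j_2},\dots$.
Put $\sJ_n(v)=\sum_kv^{j_k}$. Then $\sJ_n(0)=\rank G_n(\theta)$, and the
coefficient of $v^j$ is the dimension of the $j$-th Jantzen layer in degree $n$.
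Fact \ref{fact:O} gives the derivative $\sJ_n'(1)$.

We now prepare the terms of the formula for $\sJ_n$. Let $\Z[\C^*]$ be the group
ring, with basis $[\gamma]$. An element $\bd$ is called \emph{effective} if its
coefficients are nonnegative, and $|\bd|$ is the sum of its coefficients. Put
\[
\bw=\sum_{i=1}^N[u_i]=\sum_\gamma w_\gamma[\gamma],\qquad
\Delta=(1-[q_1])(1-[q_2]).
\]
We use formal series $F=\sum_\bd F[\bd]\,\sx^{\bd}$ over effective $\bd$, with
$F[\bd]\in\Z[v^{\pm1}]$ and $\sx^{\bd}\sx^{\bd'}=\sx^{\bd+\bd'}$.

\begin{definition}
For $1\le k,m\le N$ and $s\in\lambda^{(k)}$, put
\begin{equation}\label{eq:chi}
\chi_{k,m,s}=\frac{u_k}{u_m}\,q_1^{\mathrm{arm}_{\lambda^{(k)}}(s)+1}
q_2^{-\mathrm{leg}_{\lambda^{(m)}}(s)}.
\end{equation}
Let $\varepsilon_{k,m,s}=1$ if $\mathrm{arm}_{\lambda^{(k)}}(s)=0$ and $m\le k$,
and $\varepsilon_{k,m,s}=-1$ otherwise. Evaluating at $\theta$, define
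\begin{gather*}
\kappa(\vl)=\sum_{k,m,s}\big(\delta_{\chi_{k,m,s},1}
+\varepsilon_{k,m,s}\,\delta_{\chi_{k,m,s},p}\big),\qquad
\bd(\vl)=\sum_k\sum_{(i,j)\in\lambda^{(k)}}[u_kq_1^{j-1}q_2^{i-1}],\\
E_\bw=\sum_{\vl}v^{\kappa(\vl)}\sx^{\bd(\vl)}.
\end{gather*}
\end{definition}

By Lemma \ref{lem:betti} below, $E_\bw$ does not depend on the order of the $u_i$.
Consider the subgroups $\Gamma_1=\langle q_1\rangle$,
$\Gamma_2=\langle q_2\rangle$ and $\Gamma_3=\langle q_1,q_2\rangle$ of $\C^*$.
For a coset $c$ of a finite $\Gamma_i$, put
$\delta_c=\sum_{\gamma\in c}[\gamma]$ and $w(c)=\sum_{\gamma\in c}w_\gamma$.
Set $r_1=r_2=1$ and $r_3=2$.

\begin{definition}\label{def:B}
Let $\cB$ be the following multiset of triples $(i,\be,k)$.
\begin{itemize}
\item Suppose $\{i,j\}=\{1,2\}$ and $\Gamma_i$ is finite. For each coset $c$ of
$\Gamma_i$ and each $m\ge1$ with $g:=w(c)-w(q_j^mc)>0$, include
$(i,\ \delta_c+\delta_{q_jc}+\dots+\delta_{q_j^{m-1}c},\ k)$
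for $k=1-g,3-g,\dots,g-1$.
\item Suppose $\Gamma_3$ is finite. For each coset $c$ of $\Gamma_3$ with $w(c)>0$
and each $m\ge1$, include $(3,m\delta_c,0)$.
\end{itemize}
Put
\[
Z_\bw=\prod_{(i,\be,k)\in\cB}\frac1{1-v^{r_i+k}\sx^{\be}},\qquad
Z^\circ_\bw=\prod_{(i,\be,k)\in\cB}\frac1{1-v^{r_i}\sz^{|\be|}}.
\]
\end{definition}

Both products are $1$ if neither $q$ nor $t$ is a root of unity. They do not change
when $\bw$ is replaced by an effective $\bw-\Delta\bd$, because the numbers $w(c)$
do not change.

\begin{definition}\label{def:rec}
For effective $\bw$, define series $L_\bw$ and $C_\bw$ with constant term $1$ by
\begin{equation}\label{eq:rec}
E_\bw=Z_\bw\sum_{\bd}C_\bw[\bd]\,\sx^{\bd}\,L_{\bw-\Delta\bd}
\end{equation}
and the conditions that, for $\bd\ne0$,
\[
L_\bw[\bd]\text{ is invariant under }v\mapsto v^{-1},\qquad
C_\bw[\bd]\in v\Z[v].
\]
For $\bw'$ not effective we set $L_{\bw'}=1$. Put
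$\ch_\bw=\sum_\bd L_\bw[\bd]\big|_{v=1}\,\sz^{|\bd|}$.
\end{definition}

The coefficient of $\sx^\bd$ in (\ref{eq:rec}) expresses $L_\bw[\bd]+C_\bw[\bd]$
through coefficients of smaller size $|\bd|$. A Laurent polynomial is uniquely the sum
of an invariant one and an element of $v\Z[v]$. Hence $L_\bw$ and $C_\bw$
exist and are unique.

\begin{theorem}\label{thm:main}
For every $N\ge1$ and every $\theta\in\T$,
\begin{equation}\label{eq:main}
\sum_{n\ge0}\sJ_n(v)\,\sz^n
=Z^\circ_\bw\sum_\bd C_\bw[\bd]\,\sz^{|\bd|}\,\ch_{\bw-\Delta\bd}.
\end{equation}
In particular, $\sum_n\rank G_n(\theta)\,\sz^n=\ch_\bw$.
All $L_\bw[\bd]$ and $C_\bw[\bd]$ have nonnegative coefficients, and
$C_\bw[\bd]=0$ unless $\bw-\Delta\bd$ is effective.
\end{theorem}

\begin{corollary}\label{cor:irr}
The quotient of $\mathcal A(N)|\vu\rangle$ by its maximal proper graded submodule
has character $\ch_\bw$.
\end{corollary}

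The rank is also determined when some $u_i=0$. Indeed, the contraction of
$\Lambda_j(z)$ with $\Lambda_k(w)$ depends only on whether $j<k$, $j=k$ or $j>k$.
So $G_n$ is then the Kac matrix of the remaining parameters, bordered by zeros.

\begin{example}
Let $q=t$, possibly a root of unity. Then $p=1$, so $\kappa\ge0$. Also the numbers
$g$ in Definition \ref{def:B} vanish. By induction, $L_\bw=E_\bw|_{v=0}$. Thus
$\rank G_n$ is the number of $\vl\vdash n$ with $\kappa(\vl)=0$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\pi:M_n\to U_n$ be the map from the moduli space of framed sheaves to its
affine quotient, and let $M^0_n=\pi^{-1}(0)$ (see Appendix \ref{app}).

\subsection{The integral form}
Choose an injective homomorphism $\xi$ from the character lattice of $\T$ to
$\mathbb R$ such that, relative to $n$,
\[
\xi(q_1)\gg\xi(u_1/u_2),\dots,\xi(u_{N-1}/u_N)\gg\xi(q_2)>0.
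\]
It is positive on the weights of the generators of $\C[U_n]$. A cocharacter close
to the direction of $\xi$ gives Bia{\l}ynicki-Birula decompositions
$M_n=\bigsqcup\Omega^+_{\vl}$ and $M^0_n=\bigsqcup\Omega^-_{\vl}$. Here
$\Omega^\pm_{\vl}$ is an affine space, whose cotangent weights are the weights
$\chi$ of $T^*_{\vl}M_n$ with $\pm\xi(\chi)>0$. The structure sheaves of the
closures of the cells are $R$-bases of $K^\T(M_n)$ and $K^\T(M_n^0)$
\cite[\S5.5]{CG}. Their restrictions to the fixed points form triangular matrices.
Therefore the direct image $\iota:K^\T(M^0_n)\to K^\T(M_n)$ is injective, and
\begin{equation}\label{eq:detiota}
\det\iota=\prod_{\vl\vdash n}
\frac{\prod_{\xi(\chi)>0}(1-\chi)}{\prod_{\xi(\chi)<0}(1-\chi)}.
\end{equation}

We let the $X^{(k)}_m$ act on localized $K$-theory by Fact \ref{fact:Ne}.
Both projections of the correspondences in that Fact are proper, and they preserve
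the property of lying over $0$. Hence the $X^{(k)}_m$ preserve both
$\bigoplus_nK^\T(M_n)$ and $\bigoplus_nK^\T(M^0_n)$.

\begin{theorem}\label{thm:integral}
The vectors $|X_{\vl}\rangle$, $\vl\vdash n$, are an $R$-basis of $K^\T(M_n^0)$.
The covectors $\langle X_{\vl}|$ are an $R$-basis of the dual of $K^\T(M_n)$.
Thus $G_n$ is a matrix of $\iota$.
\end{theorem}

\begin{proof}
These vectors and covectors lie in the stated lattices. So $G_n=B\iota A$ with
square matrices $A,B$ over $R$, and we must show that $\det A\det B$ is a unit.
Define the width of a nonzero element of $R$ to be the difference between the
largest and the smallest value of $\xi$ on its monomials. The width is additive on
products, and $1-\chi$ has width $|\xi(\chi)|$.

The cotangent weights at a fixed point form $Nn$ pairs $\chi,p/\chi$.
By (\ref{eq:detiota}), $\det\iota$ has width $Nn\,P^{(N)}(n)\,\xi(p)$.
In Fact \ref{fact:O}, every $\xi(q_1^rq_2^su_i/u_j)$ is positive. Using the symmetry
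of the range of $(r,s)$, we find that $\det G_n$ has width
\[
N^2\xi(p)\sum_{rs\le n}r\,P^{(N)}(n-rs)=Nn\,P^{(N)}(n)\,\xi(p).
\]
The equality is the logarithmic derivative of
$\sum_n P^{(N)}(n)\sz^n=\prod_r(1-\sz^r)^{-N}$.
So $\det A\det B$ has width $0$, and it is an integer times a monomial.
This integer divides the top coefficient of $\det G_n$, which is $\pm1$.
\end{proof}

By this theorem, any word in the generators applied to the vacuum is an
$R$-linear combination of PBW type vectors, and likewise for covectors. Hence at
every $\theta$ the matrix of all vacuum expectation values in degree $n$ has the same rank as
$G_n(\theta)$. That rank is the dimension in degree $n$ of the irreducible
quotient. So Corollary \ref{cor:irr} follows from Theorem \ref{thm:main}.

\subsection{Reduction to the fixed locus}
Grade $W=\C^N$ by the eigenvalues $u_i$. The fixed locus $M_n^\theta$ is the disjoint
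union, over $|\bd|=n$, of the varieties $M(\bd,\bw)$ of stable \emph{graded} ADHM data
\[
B_i:V_\gamma\to V_{q_i\gamma},\qquad I:W_\gamma\to V_\gamma,\qquad
J:V_\gamma\to W_{p\gamma},\qquad \sum_\gamma\dim V_\gamma\,[\gamma]=\bd.
\]
Let $\langle\,,\rangle$ be the form on $\Z[\C^*]$ for which the $[\gamma]$ are
orthonormal. By (\ref{eq:cotangent}), $M(\bd,\bw)$ is empty or smooth of pure dimension
$D(\bd,\bw)=\langle\bw,\bd\rangle+\langle\bw,[p]\bd\rangle-\langle\Delta\bd,\bd\rangle$.
Since $\langle\Delta\bd',\bd_0\rangle=\langle[p]\bd',\Delta\bd_0\rangle$, we have
\begin{equation}\label{eq:dim}
D(\bd_0+\bd',\bw)=D(\bd_0,\bw)+D(\bd',\bw-\Delta\bd_0).
\end{equation}

Let $U(\bd)$ be the reduced affine quotient of the graded data, with $\bw$ understood.
Let $\pi:M(\bd,\bw)\to U(\bd)$ be the projective map and $M^0(\bd,\bw)=\pi^{-1}(0)$.
The subgroup $\C^*=\{(s,s,1,\dots,1)\}$ of $\T$ makes $U(\bd)$ a cone with vertex $0$.
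Put
\[
\cP(\bd)=R\pi_*\C[D(\bd,\bw)],\qquad
\st_\omega(\mathcal C)=\sum_jv^j\dim\mathcal H^{-j}(\mathcal C)_\omega
\]
for a complex $\mathcal C$ and a point $\omega$.

\begin{lemma}\label{lem:betti}
$M^0(\bd,\bw)$ has no odd cohomology, and
\[
E_\bw[\bd]=\sum_jv^{D(\bd,\bw)-j}\dim H^j(M^0(\bd,\bw)).
\]
Hence $E_\bw$ depends neither on the order of the $u_i$ nor on that of $q_1,q_2$.
\end{lemma}

\begin{proof}
The variety is paved by the affine spaces $(\Omega^-_{\vl})^\theta$ with $\bd(\vl)=\bd$.
The contribution of $\vl$ is $v$ to the power
$\dim(\Omega^+_{\vl})^\theta-\dim(\Omega^-_{\vl})^\theta$. We have
$\xi(\chi_{k,m,s})>0$, and the sign of $\xi(p/\chi_{k,m,s})$ is
$\varepsilon_{k,m,s}$. So this exponent is $\kappa(\vl)$.
\end{proof}

\begin{lemma}\label{lem:loc}
Identify $H^*_{\C^*}(\mathrm{pt})$ with $\C[\epsilon]$, and let $i_0$ be the inclusion of
the vertex. Over $\C[[\epsilon]]$, the matrix $G_n(qe^\epsilon,te^{-\epsilon},\vu)$ is
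equivalent to the direct sum, over $|\bd|=n$, of the natural maps
\[
H^*_{\C^*}(i_0^!\cP(\bd))\longrightarrow H^*_{\C^*}(i_0^*\cP(\bd)).
\]
\end{lemma}

\begin{proof}
Let $Y$ be $M^0_n$ or $M_n$, and tensor the $K$-groups with $\C$. By the concentration
theorem \cite{Th}, the direct image $K^\T(Y^\theta)\to K^\T(Y)$ is an isomorphism after
localization at $\theta$. An equivariant sheaf on $Y^\theta$ splits into eigensheaves
of $\theta$. Multiplying their classes by the eigenvalues identifies the completion of
$K^\T(Y^\theta)$ at $\theta$ with its completion at $1$. By equivariant Riemann-Roch
\cite{EG} and the affine paving, the latter is the completed $\T$-equivariant
Borel-Moore homology of $Y^\theta$.

These identifications commute with proper direct images, and all the modules are
free. So we may restrict the parameters to our subgroup $\C^*$. By Theorem
\ref{thm:integral}, $G_n$ becomes the direct image in $\C^*$-equivariant Borel-Moore
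homology for the inclusions $M^0(\bd,\bw)\subset M(\bd,\bw)$. As $U(\bd)$ is a cone,
this is the stated map.
\end{proof}

\begin{fact}[{\cite[\S14]{BL}, see also \cite[\S5]{FH}}]\label{fact:BL}
Let $Y$ be an irreducible affine variety with a $\C^*$-action contracting it to a
point $0$. Then $H^*_{\C^*}(i_0^!\IC(Y))\to H^*_{\C^*}(i_0^*\IC(Y))$ is an injection of
free $\C[\epsilon]$-modules of equal rank. The number of its elementary divisors equal
to $\epsilon^j$ is the coefficient of $v^j$ in $\st_0\IC(Y)$.
\end{fact}

\subsection{Decomposition of $\cP(\bd)$}
Grade $\C[x,y]$ by $\deg x=q_1$ and $\deg y=q_2$. Let $S(\bd)\subset M(\bd,\bw)$ be the
open set of vector bundles. It embeds as an open subset of $U(\bd)$. A point of $U(\bd)$
is a semisimple graded datum. Thus it is a pair $(\cE,\zeta)$ with $\cE\in S(\bd_0)$
and $\zeta$ a semisimple graded $\C[x,y]$-module of dimension vector $\bd-\bd_0$.
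The fibre of $\pi$ over it consists of the graded subsheaves $\cE'\subset\cE$ for which
$\cE/\cE'$ has semisimplification $\zeta$. By the monad (\ref{eq:monad}), the fibre of
$\cE$ at the origin has dimension vector $\bw-\Delta\bd_0$. In particular $S(\bd_0)$ is
empty unless $\bw-\Delta\bd_0$ is effective.

Let $H=\langle(q_1,q_2)\rangle$ act on the plane, and put $O_1=\C^*\times0$,
$O_2=0\times\C^*$ and $O_3=(\C^*)^2$. The set $O_i$ contains finite $H$-orbits exactly
when $\ell_i:=|\Gamma_i|$ is finite. In that case each orbit has $\ell_i$ points, and it
supports exactly one simple graded module for each coset $c$ of $\Gamma_i$. This module
has basis $\{[\gamma]\}_{\gamma\in c}$, with $B_1=x_0[q_1]$ and $B_2=y_0[q_2]$ for a point
$(x_0,y_0)$ of the orbit.

We call a nonzero semisimple module supported on one such orbit a \emph{cluster}. It is
determined by the orbit and by its \emph{type} $(i,\be)$, where $\be$ is its dimension
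vector. The formulas above extend the family of clusters of a given type from $O_i/H$
to $A_i:=\overline{O_i}/H$. Note that $\dim A_i=r_i$.

Stratify $U(\bd)$ by fixing a connected component $S$ of some $S(\bd_0)$, the dimension
vector $\bd_1$ of the part of $\zeta$ at the origin, and the multiset of types of the
clusters of $\zeta$ on distinct orbits. Near each point of the support of $\zeta$, the
bundle $\cE$ can be trivialized to any finite order, equivariantly for the stabilizer
of the point and locally in families. Hence $\pi$ is a locally trivial fibration over
each stratum. Its fibre is the product of
\begin{itemize}
\item[(F1)] the variety $M^0(\bd_1,\bw-\Delta\bd_0)$, and
\item[(F2)] for each cluster of type $(i,\be)$, the variety $M^0$ attached to the point
$\theta^{\ell_i}$, with dimension vectors the images of $\be/\ell_i$ and $\bw$ under
$[\gamma]\mapsto[\gamma^{\ell_i}]$.
\end{itemize}
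By the decomposition theorem \cite{BBD}, $\cP(\bd)$ is therefore a direct sum of shifted
intersection complexes of local systems on strata. The cohomology sheaves of each summand
are locally constant along all strata, because they are direct summands of those of
$\cP(\bd)$.

On two kinds of strata the cohomology of the fibre has no monodromy. On a stratum
without clusters, the structure group is the group of graded automorphisms of a
truncated free module, which is connected. On the stratum consisting of the trivial
bundle and a single cluster, $\T$ acts transitively. The stabilizer is generated by a
subtorus and by $\theta$, and $\theta$ acts trivially on $M(\bd,\bw)$.
So the local systems on these strata are constant, and we can make two definitions.
\begin{itemize}
\item For a component $S$ of $S(\bd_0)$, let $\overline S$ be its closure in $U(\bd_0)$.
Let $V_{S,\bd_1}$ be the sum of $v^k$ over the summands $\IC(\overline S)[k]$ of
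$\cP(\bd_0+\bd_1)$.
\item Let $\cB'$ be the multiset with one element $\nu=(i,\be,k)$ for each summand
$\IC(A_i)[k]$ of $\cP(\be)$ that belongs to a single cluster of type $(i,\be)$.
\end{itemize}
Clearly $V_{S,0}=1$. By Verdier duality, $V_{S,\bd_1}$ is invariant under $v\mapsto v^{-1}$,
and $\cB'$ is invariant under $k\mapsto-k$. We write $v^k\cdot\mathcal C$ for $\mathcal C[k]$.

\begin{proposition}\label{prop:dec}
We have
\[
\cP(\bd)\cong\bigoplus_{S,\,\bd_1,\,(m_\nu)}
V_{S,\bd_1}\,v^{\sum m_\nu k_\nu}\cdot
\Sigma_*\IC\Big(\overline S\times\prod_{\nu\in\cB'}\mathrm{Sym}^{m_\nu}A_{i_\nu}\Big).
\]
The sum runs over components $S\subset S(\bd_0)$, effective $\bd_1$ and integers $m_\nu\ge0$
with $\bd_0+\bd_1+\sum m_\nu\be_\nu=\bd$. The map $\Sigma$ is the direct sum, including the
module of dimension vector $\bd_1$ at the origin.
\end{proposition}

\begin{proof}
We use factorization, as in \cite{BFG}. Take graded ADHM data $(B_1^j,B_2^j,I^j,J^j)$ on
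spaces $V^j$, all with the same $W$, such that the $B_1^j$ have pairwise disjoint spectra.
On $\bigoplus V^j$ put $B_1=\bigoplus B_1^j$, $I=(I^j)$ and $J=(J^j)$. Let $B_2$ have diagonal
blocks $B_2^j$, and let its other blocks be the unique solutions of
\[
B_1^jB_2^{jk}-B_2^{jk}B_1^k=-I^jJ^k.
\]
This is a graded ADHM datum. Every $B_1$-invariant subspace splits along the $V^j$, and the
image of $B_2^{jk}$ lies in $\C[B_1^j]I^j(W)$. So the glued datum is stable if and only if all
the pieces are stable. Conversely, the spectral projectors of $B_1$ recover the pieces, and
they vary holomorphically. Thus gluing is a local isomorphism from an open subset of
$\prod U(\bd^j)$ to $U(\sum\bd^j)$, and it pulls $\pi$ back to the product of the maps $\pi$.
The same holds with $B_1$ and $B_2$ exchanged.

Consider a generic point of a stratum with data $S$, $\bd_1$ and cluster types
$\tau_1,\dots,\tau_l$. Starting from $\cE$ and the module at the origin, we attach the clusters
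on $O_2$ by gluing along $B_2$. We then attach those on $O_1$ and $O_3$ by gluing along $B_1$.
The spectra are disjoint by genericity. Since clusters have $I=J=0$, the result is the direct
sum. So near this point $\cP(\bd)$ is the exterior product of $\cP(\bd_0+\bd_1)$ and the
complexes $\cP(\be)$ of the clusters. This identification is defined along a dense open subset
of the stratum with ordered clusters, and it is equivariant for permutations of clusters of
the same type.

It follows that the graded local system attached to the stratum is the tensor product of the
multiplicity spaces of the factors, with monodromy given by permutations. No signs occur,
because the fibres have only even cohomology. The multiplicity space of a cluster of type
$(i,\be)$ has a basis indexed by the elements $(i,\be,k)$ of $\cB'$. The orbits of the
permutation group on the product basis are indexed by the families $(m_\nu)$. Each orbit gives the
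direct image under $\Sigma$ of a constant local system.

Finally, $\Sigma$ is an equivariant map of cones, and the preimage of the vertex is the vertex.
So $\Sigma$ is finite, and $\Sigma_*$ commutes with intermediate extension.
\end{proof}

The variety $\mathrm{Sym}^mA_i$ has only finite quotient singularities. So its intersection
complex has $\st_\omega=v^{mr_i}$ at every point $\omega$.

\subsection{Computation of the multiplicities}

\begin{lemma}\label{lem:B}
$\cB'=\cB$.
\end{lemma}

\begin{proof}
First suppose $q_2=1$. Then $\chi_{k,m,s}=q_1^{\mathrm{arm}+1}u_k/u_m$ and $p=q_1$, so $\kappa$
is a sum over rows. Take a row of length $l$ in $\lambda^{(k)}$. Put $\gamma=u_k$ and
$j=\#\{m\le k:u_m=\gamma\}$. This row contributes
\[
\sum_{a=1}^{l}w_{q_1^a\gamma}-\sum_{a=1}^{l-1}w_{q_1^a\gamma}+j-(w_\gamma-j)
=w_{q_1^l\gamma}-w_\gamma+2j.
\]
Hence, for $q_2=1$,
\begin{equation}\label{eq:prod}
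E_\bw=\prod_{\gamma}\prod_{l\ge1}\prod_{j=1}^{w_\gamma}
\Big(1-v^{w_{q_1^l\gamma}-w_\gamma+2j}\,
\sx^{[\gamma]+\dots+[q_1^{l-1}\gamma]}\Big)^{-1}.
\end{equation}
By Lemma \ref{lem:betti}, the symmetric formula holds for $q_1=1$.

Now let $\theta$ be arbitrary with $\ell_i$ finite, and fix an orbit in $O_i$. Let
$\omega_\be\in U(\be)$ be the trivial bundle together with the cluster of dimension vector
$\be$ on this orbit. Put $F=1+\sum_{\be\neq0}\st_{\omega_\be}\cP(\be)\,\sx^\be$. Since $\Delta\be=0$, the number
$D(\be,\bw)$ equals the corresponding number for $\theta^{\ell_i}$. By (F2) and Lemma
\ref{lem:betti}, $F$ is the series $E$ of the point $\theta^{\ell_i}$, with
$[\gamma^{\ell_i}]$ replaced by $\delta_{\gamma\Gamma_i}$. So $F$ is given by (\ref{eq:prod})
or by its symmetric version.

On the other hand, Proposition \ref{prop:dec} gives
\[
F=\Big(1+\sum_{\be\ne0}\sum_{S\subset S(\be)}\st_{\omega_\be}\IC(\overline S)\,\sx^\be\Big)
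\prod_{\nu\in\cB',\ i_\nu\in\{i,3\}}\big(1-v^{r_{i_\nu}+k_\nu}\sx^{\be_\nu}\big)^{-1}.
\]
The point $\omega_\be$ lies on a stratum of dimension $r_i$ different from $S$. By the support
condition, $\st_{\omega_\be}\IC(\overline S)\in v^{r_i+1}\Z[v]$. A series with constant term
$1$ is uniquely a product of integer powers of the factors $1-v^a\sx^\be$. For the first factor
above, only $a>r_i$ occurs. We compare the factors with $a\le r_i$ in the two expressions for $F$.

For $i=3$, the exponents in (\ref{eq:prod}) are $a=2j$. So the elements with $i_\nu=3$ and
$k_\nu\le0$ are the $(3,m\delta_c,0)$ with $w(c)>0$. By the symmetry $k\mapsto-k$, there are no
others.

For $i=1,2$, the factors with $i_\nu=3$ have $a=2$ and can be ignored. The exponents in
(\ref{eq:prod}) are $a=2j-g$ for $1\le j\le w(c)$, where $g\le w(c)$ is as in Definition
\ref{def:B}. Those with $a\le1$ occur only for $g>0$. They give the nonpositive members
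$k=a-1$ of the sequence $1-g,3-g,\dots,g-1$. The symmetry gives the remaining members.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $S$ be a component of $S(\bd_0)$, let $\cE\in S$, and put $\bw'=\bw-\Delta\bd_0$.
Denote by $(\cE,\bd')$ the sum of $\cE$ and the semisimple module of dimension vector $\bd'$
at the origin. Then for every $\bd'$,
\[
V_{S,\bd'}=L_{\bw'}[\bd'],\qquad
v^{-D(\bd_0,\bw)}\sum_{S'\subset S(\bd_0+\bd')}\st_{(\cE,\bd')}\IC(\overline{S'})
=C_{\bw'}[\bd'].
\]
\end{lemma}

\begin{proof}
Denote the left side of the second equation by $C'[\bd']$. Then $C'[0]=1$. For $\bd'\ne0$, the
support condition along a stratum of dimension $D(\bd_0,\bw)$ gives $C'[\bd']\in v\Z[v]$.
By (F1), (\ref{eq:dim}) and Lemma \ref{lem:betti},
\[
\st_{(\cE,\bd')}\cP(\bd_0+\bd')=v^{D(\bd_0,\bw)}E_{\bw'}[\bd'].
\]
The preimage of $(\cE,\bd')$ under each map $\Sigma$ has at most one point. Proposition
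\ref{prop:dec}, Lemma \ref{lem:B} and $Z_\bw=Z_{\bw'}$ therefore give
\[
(E_{\bw'}/Z_{\bw'})[\bd']=v^{-D(\bd_0,\bw)}\sum_{\bd_1+\bd_2=\bd'}\
\sum_{S'\subset S(\bd_0+\bd_2)}V_{S',\bd_1}\,\st_{(\cE,\bd_2)}\IC(\overline{S'}).
\]
We use induction on $|\bd'|$, for all $\bd_0$ and $\cE$ at once. The case $\bd'=0$ is clear.
For $\bd'\ne0$, the terms with $\bd_2=0$ and with $\bd_1=0$ are $V_{S,\bd'}$ and $C'[\bd']$.
By induction, the other terms are $C_{\bw'}[\bd_2]\,L_{\bw'-\Delta\bd_2}[\bd_1]$. This remains
true when $S(\bd_0+\bd_2)$ is empty, since then $C_{\bw'}[\bd_2]=C'[\bd_2]=0$. Comparing with
(\ref{eq:rec}), we get
\[
V_{S,\bd'}+C'[\bd']=L_{\bw'}[\bd']+C_{\bw'}[\bd'].
\]
The splitting into an invariant part and a part in $v\Z[v]$ is unique, so the lemma follows.
\end{proof}

Taking $\bd_0=0$, we obtain
\begin{equation}\label{eq:C}
C_\bw[\bd]=\sum_{S\subset S(\bd)}\st_0\IC(\overline S).
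\end{equation}
This and Lemma \ref{lem:mult} prove the positivity and vanishing assertions of Theorem
\ref{thm:main}.

The decomposition theorem also holds $\C^*$-equivariantly \cite{BL}. As $\C^*$ is connected,
the forgetful functor on equivariant perverse sheaves is fully faithful. So Proposition
\ref{prop:dec} holds equivariantly. We apply Fact \ref{fact:BL} to each of the cones
$\overline S\times\prod_\nu\mathrm{Sym}^{m_\nu}A_{i_\nu}$. Shifts do not affect elementary
divisors, so Lemma \ref{lem:loc} yields
\[
\sJ_n(v)=\sum_{|\bd|=n}\ \sum_{S,\,\bd_1,\,(m_\nu)}
V_{S,\bd_1}\big|_{v=1}\;v^{\sum m_\nu r_{i_\nu}}\,\st_0\IC(\overline S).
\]
By Lemmas \ref{lem:B} and \ref{lem:mult} and by (\ref{eq:C}), this is (\ref{eq:main}).
Theorem \ref{thm:main} is proved. \qed

\section{Irreducible characters and Kazhdan-Lusztig polynomials}\label{sec:KL}

In this section neither $q$ nor $t$ is a root of unity, so $Z_\bw=Z^\circ_\bw=1$. If the $u_i$
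lie in several cosets of $\Gamma_3$, then $E_\bw$ is a product over these cosets. By uniqueness,
so are $L_\bw$, $C_\bw$ and the series (\ref{eq:main}). Rescaling all the $u_i$ does not change
(\ref{eq:main}). We may therefore assume that all $u_i\in\Gamma_3$.

The group $\{(r,s)\in\Z^2:q_1^rq_2^s=1\}$ is either zero or generated by a pair $(\alpha,\beta)$
with $\alpha>0$ and $\beta\ne0$. In the first case let $\mathcal I=\{1,\dots,N\}$, and let $\fS$
be its symmetric group. In the second case let $\mathcal I=\Z$, and let $\fS$ be the affine
symmetric group. It consists of the bijections $\tau$ of $\Z$ with $\tau(i+N)=\tau(i)+N$ and
$\sum_{i=1}^N(\tau(i)-i)=0$. We say that we are in case $(-)$ if $\beta<0$, and in case $(+)$
otherwise, including the finite case.

List the pairs $(r,s)\in\Z^2$, each with multiplicity $w_{q_1^rq_2^s}$, once in the order of $r$
and once in the order of $s$. This gives sequences $a,b:\mathcal I\to\Z$ and an element
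$\sigma\in\fS$ such that $\bw=\bw_\sigma$, where
\[
\bw_\tau=\sum_{i=1}^N\big[q_1^{a_i}q_2^{b_{\tau(i)}}\big].
\]
Here $a$ is nondecreasing, and $b$ is nondecreasing in case $(+)$ and nonincreasing in case $(-)$.
In the affine case $a_{i+N}=a_i+\alpha$ and $b_{i+N}=b_i+\beta$, and we shift the numbering of $b$
so that $\sigma\in\fS$.

The stabilizers $\fS_a$ and $\fS_b$ are finite parabolic subgroups. We have $\bw_\tau=\bw_\rho$ if
and only if $\tau\in\fS_b\rho\fS_a$. Let $\mathcal D$ be the set of longest elements of these
double cosets in case $(+)$, and of shortest elements in case $(-)$. We choose
$\sigma\in\mathcal D$. Put
\[
h(\tau)=-\sum_{i=1}^Na_ib_{\tau(i)}\quad\text{(finite case)},\qquad
h(\tau)=\sum_{i=1}^N\frac{(\beta a_i-\alpha b_{\tau(i)})^2}{2\alpha\beta}\quad\text{(affine case)}.
\]
Let $\sP_{\tau,\rho}$ be the Kazhdan-Lusztig polynomials of $\fS$. The inverse polynomials are
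defined by
$\sum_\tau(-1)^{\ell(\tau)-\ell(\sigma)}\sQ_{\sigma,\tau}\sP_{\tau,\rho}=\delta_{\sigma,\rho}$.

\begin{theorem}\label{thm:KL}
In case $(+)$ put
\[
c_{\sigma,\rho}(v)=v^{\ell(\rho)-\ell(\sigma)}\sP_{\sigma,\rho}(v^{-2}),\qquad
\mathsf K_{\sigma,\tau}=\sQ_{\sigma,\tau}.
\]
In case $(-)$ put
\[
c_{\sigma,\rho}(v)=v^{\ell(\sigma)-\ell(\rho)}\sQ_{\rho,\sigma}(v^{-2}),\qquad
\mathsf K_{\sigma,\tau}=\sP_{\tau,\sigma}.
\]
Then
\begin{align}
\sum_n\sJ_n(v)\,\sz^n&=\sum_{\rho\in\mathcal D}c_{\sigma,\rho}(v)\,
\sz^{h(\rho)-h(\sigma)}\,\ch_{\bw_\rho},\label{eq:KL1}\\
\ch_{\bw_\sigma}&=\prod_{m\ge1}(1-\sz^m)^{-N}\sum_{\tau\in\fS}(-1)^{\ell(\tau)-\ell(\sigma)}\,
\mathsf K_{\sigma,\tau}(1)\,\sz^{h(\tau)-h(\sigma)}.\label{eq:KL2}
\end{align}
\end{theorem}

Before the proof we fix some notation. Let $\mathcal K$ be the part of trivial degree of
$\C[x^{\pm1},y^{\pm1}]$. It is $\C$ or $\C[(x^\alpha y^\beta)^{\pm1}]$. Let $(e_i)$ be a homogeneous
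basis of $W$ with $\deg e_i=q_1^{a_i}q_2^{b_{\sigma(i)}}$, extended periodically in the affine case.
The part of trivial degree of $W[x^{\pm1},y^{\pm1}]$ has the $\C$-basis
\[
f_{\sigma(i)}=e_i\,x^{-a_i}y^{-b_{\sigma(i)}}\qquad(i\in\mathcal I).
\]
Its group of $\mathcal K$-linear automorphisms is $GL_N(\mathcal K)$, which contains $\fS$ through
$\tau f_j=f_{\tau(j)}$. Let $\mathsf B^+$ be the stabilizer of the subspaces
$\langle f_j\rangle_{j\le k}$, and $\mathsf B^-$ that of the subspaces $\langle f_j\rangle_{j\ge k}$.
Let $\mathsf U^\pm\subset\mathsf B^\pm$ be the unitriangular subgroups.

\begin{fact}[\cite{KL,KT}, see also \cite{Ku}]\label{fact:KL}
In case $(\pm)$, intersect the slice
$(\mathsf U^\mp\cap\sigma\mathsf U^-\sigma^{-1})\sigma\mathsf B^+/\mathsf B^+$ of the flag variety with
the closure of $\mathsf B^\pm\rho\mathsf B^+/\mathsf B^+$. The intersection is nonempty exactly when
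$\sigma\le\rho$ in case $(+)$, and when $\rho\le\sigma$ in case $(-)$. It is then irreducible, its part in
$\mathsf B^\pm\rho\mathsf B^+/\mathsf B^+$ is dense, and its intersection complex has
$\st_\sigma=c_{\sigma,\rho}(v)$.
\end{fact}

Let $\cG$ be the group of degree preserving automorphisms of the module $W[x^{-1},y^{-1}]$ that are
congruent to $1$ modulo $x^{-1}y^{-1}$. The operators $B_1,B_2$ of a graded datum are nilpotent, because
$q_1,q_2$ have infinite order. So
\[
g=1-J(x-B_1)^{-1}(y-B_2)^{-1}I
\]
is a polynomial in $x^{-1},y^{-1}$.

\begin{lemma}\label{lem:g}
The map $\cE\mapsto g$ is a bijection $\bigsqcup_\bd S(\bd)\to\cG$. The sections of $\cE$ over the plane
are $W[x^{\pm1},y]\cap gW[x,y^{\pm1}]$. For each $\bd$, the map $g$ is a finite injective morphism on
$U(\bd)$.
\end{lemma}

\begin{proof}
We regard $\cE$ as a bundle on $\mathbb P^1\times\mathbb P^1$ framed along $\{x=\infty\}\cup\{y=\infty\}$
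(Fact \ref{fact:ADHM}). In the monad (\ref{eq:monad}), the maps
\[
\phi_1(w)=(0,\ (x-B_1)^{-1}Iw,\ w),\qquad \phi_2(w)=(-(y-B_2)^{-1}Iw,\ 0,\ w)
\]
trivialize $\cE$ over $\{x\ne0\}$ and $\{y\ne0\}$, compatibly with the framing. Such trivializations are
unique, since these open sets are unions of projective lines meeting the framing divisor. The difference
$\phi_2(w)-\phi_1(gw)$ is the image of $(x-B_1)^{-1}(y-B_2)^{-1}Iw$ under the first map of the monad.
Thus $g$ is the transition function.

Conversely, any $g\in\cG$ defines a framed graded bundle outside the origin. It extends uniquely to a
bundle on the whole surface. This proves the first two claims.

There are no clusters, so a point $(\cE,\zeta)$ of $U(\bd)$ is determined by $\cE$. Its image is the
element $g$ of $\cE$. Hence the morphism is injective. It is an equivariant map from a cone to an affine
space with positive weights, so it is finite.
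\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
An element $g\in\cG$ adds to $f_{\sigma(i)}$ a combination of those $f_{\sigma(j)}$ for which $a_j>a_i$ and
$b_{\sigma(j)}>b_{\sigma(i)}$. In case $(+)$, $\sigma$ is decreasing on each level set of $a$, and
$\sigma^{-1}$ is decreasing on each level set of $b$. So the condition is equivalent to $j>i$ and
$\sigma(j)>\sigma(i)$. In case $(-)$ they are increasing on these sets, and the condition is equivalent to
$j>i$ and $\sigma(j)<\sigma(i)$. Therefore, in case $(\pm)$,
\[
\cG=\mathsf U^\mp\cap\sigma\mathsf U^-\sigma^{-1}.
\]

Next we compute the fibre of $\cE$ at the origin. Put $F_s=\langle f_j:b_j\le s\rangle$ and
$F'_r=g\sigma\langle f_i:a_i\le r\rangle$. By Lemma \ref{lem:g}, the sections of degree $q_1^rq_2^s$ are
$x^ry^s(F_s\cap F'_r)$. So the fibre in this degree is
\[
(F_s\cap F'_r)\big/(F_{s-1}\cap F'_r+F_s\cap F'_{r-1}).
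\]
By the Bruhat or Birkhoff decomposition, $g\sigma\in\mathsf B^\pm\tau\mathsf B^+$ for some $\tau\in\fS$.
The group $\mathsf B^\pm$ fixes each $F_s$, and $\mathsf B^+$ fixes each $\langle f_i:a_i\le r\rangle$.
So we may replace $g\sigma$ by $\tau$. The quotient then has dimension
$\#\{i:a_i=r,\ b_{\tau(i)}=s\}$. Hence the fibre has dimension vector $\bw_\tau$.

For $\cE\in S(\bd)$, this dimension vector is also $\bw_\sigma-\Delta\bd$. Multiplication by $\Delta$ is
injective, since $q_1,q_2$ have infinite order. So the nonempty $S(\bd)$ are indexed by elements
$\rho\in\mathcal D$, with $\bw_\rho=\bw_\sigma-\Delta\bd$. The set $S(\bd)$ corresponds to the part of the
slice $\cG\sigma\mathsf B^+/\mathsf B^+$ lying in $\mathsf B^\pm\fS_b\rho\fS_a\mathsf B^+$. The cell of $\rho$ is
dense in this union of cells. By Lemma \ref{lem:g}, $\overline{S(\bd)}$ maps onto the variety of Fact
\ref{fact:KL} by a finite bijective morphism, and such a morphism preserves intersection complexes.
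Now (\ref{eq:C}) gives $C_\bw[\bd]=c_{\sigma,\rho}(v)$.

The function $h$ comes from the linear form on $\Z[\Gamma_3]$ that sends $[q_1^rq_2^s]$ to $-rs$ in the
finite case, and to $(\beta r-\alpha s)^2/(2\alpha\beta)$ in the affine case. This form takes the value $-1$
on every $\Delta[\gamma]$. Hence $|\bd|=h(\rho)-h(\sigma)$, and (\ref{eq:KL1}) follows from Theorem
\ref{thm:main}.

Put $v=1$ in (\ref{eq:KL1}). Since $\sJ_n(1)=P^{(N)}(n)$, we get, for $\tau\in\mathcal D$,
\[
\sz^{h(\tau)}\prod_{m\ge1}(1-\sz^m)^{-N}
=\sum_{\rho\in\mathcal D}c_{\tau,\rho}(1)\,\sz^{h(\rho)}\,\ch_{\bw_\rho}.
\]
For $\rho\in\mathcal D$, the closure of $\mathsf B^\pm\rho\mathsf B^+$ is stable under the parabolic subgroups
attached to $\fS_b$ on the left and $\fS_a$ on the right. So $c_{\tau,\rho}(1)$ depends only on the double coset
of $\tau$, and the identity holds for all $\tau\in\fS$. Multiply it by
$(-1)^{\ell(\tau)-\ell(\sigma)}\mathsf K_{\sigma,\tau}(1)$ and sum over $\tau$. The definition of $\sQ$ then gives
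(\ref{eq:KL2}). Each power of $\sz$ receives finitely many terms: the sums are finite except in the affine case
$(+)$, and there $h(\tau)\to\infty$.
\end{proof}

\begin{example}
In case $(+)$, let $a$ and $b$ be strictly increasing and let $\sigma$ be the identity. Then
$\sQ_{\sigma,\tau}=1$ for all $\tau$, and (\ref{eq:KL2}) is an alternating sum over the Weyl group. This is the
resonance studied in \cite{FFJMM}.
\end{example}

\begin{example}
Let $q,t$ be multiplicatively independent, $N=4$ and $\vu=(1,1,p,p)$. Then $a=b=(0,0,1,1)$ and $\sigma=2143$.
The only $\rho\in\mathcal D$ with $h(\rho)-h(\sigma)=1$ is $4231$, and $c_{\sigma,\rho}=v^3+v$. Hence
$\sJ_1=2+v+v^3$. The determinant of the $4\times4$ matrix $G_1$ vanishes to order $4$, but $G_1$ has rank $2$, and
its elementary divisors are $1,1,\epsilon,\epsilon^3$.
\end{example}

\appendix
\section{Instanton moduli spaces}\label{app}

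Let $W=\C^N$ and $V=\C^n$. An ADHM datum consists of $B_1,B_2\in\mathrm{End}(V)$, $I:W\to V$ and $J:V\to W$ with
$[B_1,B_2]+IJ=0$. It is stable if $I(W)$ generates $V$ under $B_1,B_2$. Let $M_n$ be the quotient of the stable data
by $GL(V)$, and $U_n$ the reduced affine quotient of all data. The torus $\T$ acts by
\[
(B_1,B_2,I,J)\mapsto(q_1^{-1}B_1,\ q_2^{-1}B_2,\ Iu^{-1},\ p^{-1}uJ),\qquad u=\mathrm{diag}(u_i).
\]

\begin{fact}[\cite{Na1,NY,BFG}]\label{fact:ADHM}
$M_n$ is the smooth moduli space of torsion free sheaves of rank $N$ and $c_2=n$ on $\mathbb P^2$, or equivalently on
$\mathbb P^1\times\mathbb P^1$, framed at infinity. Over the plane, the sheaf is the cohomology of the monad
\begin{equation}\label{eq:monad}
V\xrightarrow{\ (B_1-x,\ B_2-y,\ J)^{\mathsf T}\ }V\oplus V\oplus W
\xrightarrow{\ (y-B_2,\ B_1-x,\ I)\ }V.
\end{equation}
The map $\pi:M_n\to U_n$ is projective. It sends a sheaf $\cE'$ to its double dual $\cE$ and the support cycle of
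$\cE/\cE'$. The $\T$-fixed points are indexed by $\vl\vdash n$. At $\vl$ we have the characters
$W=\sum u_k$ and $V=\sum_k\sum_{(i,j)\in\lambda^{(k)}}u_kq_1^{j-1}q_2^{i-1}$, and
\begin{equation}\label{eq:cotangent}
T^*_{\vl}M_n=WV^*+pVW^*-(1-q_1)(1-q_2)VV^*
=\sum_{k,m,s}\big(\chi_{k,m,s}+p/\chi_{k,m,s}\big),
\end{equation}
with $\chi_{k,m,s}$ as in (\ref{eq:chi}).
\end{fact}

\begin{fact}[Negu\c{t} \cite{Ne1,Ne2}]\label{fact:Ne}
There are currents $W_1(z),\dots,W_N(z)$ acting on the space $\bigoplus_nK^\T(M_n)\otimes_R\mathrm{Frac}\,R$ with the following
properties.
\begin{enumerate}
\item They make this space the Verma module of the deformed $W$-algebra of $\mathfrak{gl}_N$. The highest weight vector is
$1\in K^\T(M_0)$, and the zero mode of $W_k$ acts on it by the $k$-th elementary symmetric polynomial in $\vu$. The free field
currents of the Miura transformation satisfy the same defining relations.
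\item On each summand, every mode is a finite $R$-linear combination of composites of two kinds of operators. The first
kind is multiplication by a non-localized $K$-class. The second is convolution, in either direction, with a non-localized
$K$-class supported on the pairs $\cE''\subset\cE'$ for which $\cE'/\cE''$ is supported at the origin.
\end{enumerate}
\end{fact}

Part (2) combines the LDU decomposition \cite[Theorem 1.2]{Ne2} with the description of its factors by flags of sheaves,
\cite[Theorem 4.10]{Ne1} and \cite[Theorem 3.16]{Ne2}, in the arXiv numbering. The parameter called $q$ in \cite{Ne2} is
our $p$. After reversing the numbering of the bosons, the free field currents there are $W_k(z)=X^{(k)}(p^{1-k}z)$.
We use this formula to let $X^{(k)}$ act on $K$-theory. By (1), the vacuum expectation values in $K$-theory and in the Fock
module agree.

\end{document}
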